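\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\dif{{\rm d}}
\def\ii{{\rm i}}
\def\mE{{\mathbb E}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\mZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\Var{{\rm Var}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\tn}[1]{{\interleave #1\interleave}}

\begin{document}

\title[Averaging with measurable coefficients]{Sharp averaging rates for multi-scale stochastic hyperbolic-parabolic equations with measurable coefficients}
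\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 60H50, 70K70}
\keywords{Stochastic hyperbolic-parabolic equations; averaging principle; strong and weak convergence; regularization by noise; nonlinear filtering}

\begin{abstract}
We consider a stochastic wave equation on an interval, fully coupled to a fast stochastic heat equation, both driven by space-time white noise. The coefficients are only bounded and measurable, in the slow variable as well as in the fast one. We prove strong averaging of order $1/2$ in the energy norm, uniformly in time. Weak order $1$ turns out to be false in this class: the sharp rate is $\eps\log(1/\eps)$, and it holds in the Wasserstein distance on path space. The logarithm disappears if the fast coefficient is H\"older continuous, with any exponent, in the slow variable. We also show that the relative entropy of the slow path with respect to the averaged one is $O(\eps)$.
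\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $D=(0,1)$. This paper concerns the system
\begin{equation}\label{sys0}
\left\{\begin{aligned}
&\p_t^2U^\eps_t(\xi)=\Delta U^\eps_t(\xi)+f(U^\eps_t(\xi),Y^\eps_t(\xi))+\dot W^1_t(\xi),\\
&\p_tY^\eps_t(\xi)=\frac1\eps\Delta Y^\eps_t(\xi)+\frac1\eps g(U^\eps_t(\xi),Y^\eps_t(\xi))+\frac1{\sqrt\eps}\dot W^2_t(\xi),\\
&U^\eps_0=u_0,\quad \p_tU^\eps_t|_{t=0}=v_0,\quad Y^\eps_0=y_0,
\end{aligned}\right.
\end{equation}
on $(0,T]\times D$ with Dirichlet boundary conditions. Here $\dot W^1,\dot W^2$ are independent space-time white noises, and $\eps>0$ is the ratio of the two time scales. One may think of a random string interacting with a rapidly relaxing temperature field.

The averaging principle states that $U^\eps$ converges, as $\eps\to0$, to the solution $\bar U$ of a closed equation. It goes back to Khasminskii \cite{Kh} for diffusions and to Cerrai and Freidlin \cite{CF} for reaction-diffusion systems. For parabolic systems with regular coefficients the strong order is $1/2$ and the weak order is $1$; see \cite{Br1,Br2,GSX}. Rates for hyperbolic-parabolic systems were obtained by Fu, Wan, Liu and Liu \cite{FWLL1,FWLL2}.

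The closest work to ours is that of R\"ockner, Xie and Yang \cite{RXY}, which builds on \cite{RXY2}. They consider (\ref{sys0}) in any dimension with trace class noises. Their coefficients are twice differentiable in the slow variable and H\"older continuous in the fast one. In \cite[Theorem 2.1]{RXY} they obtain, at each fixed time, strong order $1/2$ in the energy norm and weak order $1$ for $C^3$ test functions.

Less is known when the dependence on the \emph{slow} variable is irregular. Averaging principles for parabolic systems with H\"older or rough coefficients are proved in \cite{SXX,CZ}. For wave equations even uniqueness is delicate, because the wave group does not smooth. With white noise in one dimension, strong well-posedness is proved for H\"older drifts of exponent larger than $2/3$ in \cite{MP}, and larger than $1/2$ in \cite{BGS}.

In this paper we remove all regularity assumptions on $f$ and $g$ in (\ref{sys0}); see {\bf Theorem \ref{main1}}. For bounded Borel coefficients we prove strong order $1/2$ in the energy norm, with the supremum over time inside the expectation. We prove the weak rate $\eps\log(1/\eps)$ for all Lipschitz functionals of the whole path. This rate improves to $\eps$ if $g$ alone is H\"older continuous in the slow variable. All three rates are optimal; see {\bf Theorem \ref{main2}}. In particular, the natural guess that weak order $1$ survives for measurable coefficients is wrong.

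The reason why no regularity is needed is that spatial averages $\int_D\phi(U_t(\xi))\dif\xi$ are $1/2$-H\"older in time, in every $L^q(\Omega)$, even when $\phi$ is only bounded. This is reminiscent of velocity averaging \cite{GLPS}. We derive it from Davie's estimate \cite{Da}, applied on horizontal lines in space-time. Our proof of that estimate is the time reversal argument of \cite{FPS,Sh}. The same estimate on characteristic lines leads to a stability theorem for the averaged equation, through Young integration in the spirit of \cite{CG}. For the weak rate we combine the Poisson equation method \cite{PV,RXY} with nonlinear filtering. Filtering was used to obtain rates for finite dimensional slow-fast diffusions by Anugu and Borkar \cite{AB}.

Section 2 contains the assumptions and the results, and Section 3 the preliminary estimates. Theorem \ref{main1} is proved in Section 4, and Theorem \ref{main2} in Section 5.

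\vspace{1mm}
{\bf Notations.} For a random variable $X$ we put $|X|_q:=(\mE|X|^q)^{1/q}$. We write $X\prec c$ if $|X|_q\leq C_qc$ for every $q\geq2$, and $X\prec_ac$ if one can take $C_q=Cq^a$. Such bounds can be summed and integrated by Minkowski's inequality. They can be multiplied by H\"older's inequality, in which case the indices $a$ add up. The symbol $\lesssim$ means $\leq$ up to a constant. Constants never depend on $\eps$ or on derivatives of $f$ and $g$. We write $\mu(\varphi)=\int\varphi\,\dif\mu$.

\section{Assumptions and main results}

Let $H=L^2(D)$, with norm $\|\cdot\|$, let $A$ be the Dirichlet Laplacian, and let $e_n(\xi)=\sqrt2\sin(\pi n\xi)$. The space $H^s$ has norm $\|x\|_s^2=\sum_n(\pi n)^{2s}\<x,e_n\>^2$. The norm of $\cH^\sigma:=H^\sigma\times H^{\sigma-1}$ is denoted by $\tn{\cdot}_\sigma$. Our standing assumption is:

\vspace{1mm}
\noindent{\bf (H)} $f,g:\mR^2\to\mR$ are Borel with $|f|,|g|\leq M$, and $u_0\in H^1$, $v_0,y_0\in H$.
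\vspace{1mm}

For $u,y\in H$ set
$$
F(u,y):=f(u(\cdot),y(\cdot)),\quad G(u,y):=g(u(\cdot),y(\cdot)),\quad \hat G(u,y):=\int_0^{y(\cdot)}g(u(\cdot),r)\dif r.
$$
With independent cylindrical Wiener processes $W^1,W^2$ on $H$, system (\ref{sys0}) reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t^2U^\eps_t=AU^\eps_t+F(U^\eps_t,Y^\eps_t)+\dot W^1_t,\\
&\dif Y^\eps_t=\eps^{-1}\big[AY^\eps_t+G(U^\eps_t,Y^\eps_t)\big]\dif t+\eps^{-1/2}\dif W^2_t.
\end{aligned}\right.
\end{equation}
By Girsanov's theorem it has a mild solution on some filtered probability space, and this solution is unique in law. We fix any such solution.

The frozen equation
\begin{equation}\label{froz}
\dif Y_\tau=[AY_\tau+G(u,Y_\tau)]\dif\tau+\dif W^2_\tau
\end{equation}
is a gradient system. With $\nu:=N(0,(-2A)^{-1})$, its invariant measure is
\begin{equation}\label{gibbs}
\mu^u=m_u\,\nu,\qquad m_u(y):=\frac{\exp(2\<\hat G(u,y),1\>)}{\int\exp(2\<\hat G(u,y'),1\>)\nu(\dif y')}.
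\end{equation}
The averaged equation, with initial data $(u_0,v_0)$, is
\begin{equation}\label{ave}
\p_t^2\bar U_t=A\bar U_t+\bar F(\bar U_t)+\dot W^1_t,\qquad \bar F(u):=\int_HF(u,y)\mu^u(\dif y).
\end{equation}
The processes $X^\eps:=(U^\eps,\p_tU^\eps)$ and $\bar X:=(\bar U,\p_t\bar U)$ are continuous in $\cH^\sigma$ for $\sigma<1/2$, and their difference is continuous in $\cH^1$. Let $\cW_{q,\sigma}(X^\eps,\bar X)$ be the $q$-Wasserstein distance between their laws on $C([0,T];\cH^\sigma)$.

\begin{theorem}\label{main1}
Assume {\bf (H)}. Then (\ref{ave}) has a pathwise unique strong solution, and the following hold for all $q\geq1$, $\sigma\in[0,1/2)$ and $\eps\in(0,1/2]$.

\vspace{1mm}
\noindent(i) (strong convergence)
\begin{equation}\label{r1}
\mE\sup_{t\in[0,T]}\Big(\|U^\eps_t-\bar U_t\|_1^2+\|\p_tU^\eps_t-\p_t\bar U_t\|^2\Big)^{q/2}\leq C\eps^{q/2}.
\end{equation}
(ii) (weak convergence)
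\begin{equation}\label{r2}
\cW_{q,\sigma}(X^\eps,\bar X)\leq C\eps\log(1/\eps).
\end{equation}
If in addition, for some $\alpha\in(0,1]$,
\begin{equation}\label{hol}
|g(x,r)-g(x',r)|\leq M|x-x'|^\alpha,\qquad x,x',r\in\mR,
\end{equation}
then
\begin{equation}\label{r3}
\cW_{q,\sigma}(X^\eps,\bar X)\leq C\eps.
\end{equation}
(iii) (entropy) The relative entropy of the law of the path $X^\eps$ with respect to the law of $\bar X$ is at most $C\eps$.

\vspace{1mm}
\noindent The constants depend only on $T,M,q,\sigma,\|u_0\|_1,\|v_0\|,\|y_0\|$, and in (\ref{r3}) also on $\alpha$.
\end{theorem}

\begin{remark}
(i) Part (ii) bounds $|\mE\varphi(X^\eps)-\mE\varphi(\bar X)|$ for every Lipschitz functional $\varphi$ of the path. This includes the test functions of \cite[Theorem 2.1]{RXY}. By Pinsker's inequality, part (iii) gives the rate $\sqrt\eps$ for all bounded measurable functionals.

(ii) Our setting is one dimensional, with white noises and bounded $f$. So Theorem \ref{main1} does not formally contain the trace class result of \cite{RXY}. Some non-degeneracy of $W^1$ is needed for part (ii), by Theorem \ref{main2}(iii) below.
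\end{remark}

For the lower bounds we use the continuous linear functionals on $\cH^0$ given by
$$
\varphi_n(u,v):=\cos(\pi nT)\<v,e_n\>+\pi n\sin(\pi nT)\<u,e_n\>.
$$

\begin{theorem}[Optimality]\label{main2}
Let $u_0=v_0=y_0=0$.

\noindent(i) Let $f(x,r)=\lambda\cos(\log|x|)\sin r$ and $g(x,r)=\sin(\log|x|)$, with value $0$ at $x=0$. If $\lambda>0$ is small enough, there is $c>0$ such that for all small $\eps$,
$$
\big|\mE\varphi_1(X^\eps_T)-\mE\varphi_1(\bar X_T)\big|\geq c\,\eps\log(1/\eps).
$$
(ii) Let $f(x,r)=\cos r$ and $g=0$. There is $c>0$ such that for all small $\eps$,
$$
\mE\big|\varphi_1(X^\eps_T)-\varphi_1(\bar X_T)\big|\geq c\sqrt\eps,\qquad \mE\varphi_1(X^\eps_T)-\mE\varphi_1(\bar X_T)\geq c\,\eps.
$$
(iii) Let $f,g$ be as in (ii). There is a trace class operator $Q$, with $Qe_n=\beta_ne_n$ and all $\beta_n>0$, with the following property. If $W^1$ is replaced by a $Q$-Wiener process, then $\cW_{1,0}(X^\eps,\bar X)$ is not $O(\eps^\theta)$ for any $\theta>1/2$.
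\end{theorem}

\section{Preliminaries}

Throughout this section $f,g\in C_b^\infty(\mR^2)$. Measures on $H$ are identified with their densities with respect to $\nu$. We write $\Theta(y)$ for a weight of the form $C\exp(C\|y\|_{L^\infty})$, which may change from line to line. Such weights lie in every $L^p(\nu)$, $p<\infty$, and $m_u\leq\Theta$.

\subsection{Poisson equation}

Let $W$ be a cylindrical Wiener process and $\Gamma_\tau:=\int_0^\tau e^{(\tau-r)A}\dif W_r$. Suppose that $\dif Y_\tau=(AY_\tau+B_\tau)\dif\tau+\dif W_\tau$ and $Y_0=y$, with $B$ adapted and $\|B\|\leq M$. For $\tau\geq1$ we can write
\begin{equation}\label{rep}
\begin{aligned}
Y_\tau&=\int_0^\tau e^{(\tau-r)A}\big(\dif W_r+\tilde B_r\dif r\big),\\
\tilde B_r&:=1_{\{r>\tau-1\}}\big[B_r+e^{(r-\tau+1)A}(Y_{\tau-1}-\Gamma_{\tau-1})\big].
\end{aligned}
\end{equation}
Here $\|\tilde B_r\|\leq2M+e^{-\pi^2(\tau-1)}\|y\|$. Moreover, the law of $\Gamma_\tau$ has a density with respect to $\nu$ that is bounded by $\prod_n(1-e^{-2\pi^2n^2})^{-1/2}$.

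\begin{lemma}\label{mix}
Let $B_\tau=B(\tau,Y_\tau)$ for a Borel map $B$ with $\|B\|\leq M$. Put $P_\tau\varphi(y):=\mE\varphi(Y_\tau)$ and $\cV(y):=e^{\|y\|^2}$. Then for $\tau\geq1$,
\begin{align}
|P_\tau\varphi(y)|&\leq\exp\big(C+Ce^{-\tau}\|y\|^2\big)\|\varphi\|_{L^2(\nu)},\label{mix1}\\
|P_\tau\varphi(y)-P_\tau\varphi(y')|&\leq Ce^{-c\tau}\big(\cV(y)+\cV(y')\big)\|\varphi/\cV\|_\infty,\label{mix2}
\end{align}
where $c,C>0$ depend only on $M$.
\end{lemma}

\begin{proof}
By (\ref{rep}) and Girsanov's theorem, the law of $Y_\tau$ has a density $k_y$ with respect to the law of $\Gamma_\tau$. For every $p\in\mR$, the $p$-th moment of $k_y$ is at most $\exp(C_p+C_pe^{-\tau}\|y\|^2)$. This gives (\ref{mix1}).

For (\ref{mix2}), cut $[0,\tau]$ into intervals with lengths in $[1,2]$, and let $P$ be the transition kernel over one of them. Since $\|Y_\tau\|\leq e^{-\pi^2\tau}\|y\|+M+\|\Gamma_\tau\|$, we have $P\cV\leq C\cV^{1/2}\leq\cV/2+C$. Since $\int k_y\wedge k_{y'}\geq(\int k_y^{-1}+\int k_{y'}^{-1})^{-1}$, the measures $P(y,\cdot)$ and $P(y',\cdot)$ have common mass at least $c_R>0$ whenever $\cV(y)+\cV(y')\leq R$.

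We apply Harris' theorem in the form proved in \cite{HM}. These two properties imply that $P$ is a strict contraction for the seminorm
$$
\sup_{y,y'}\frac{|\varphi(y)-\varphi(y')|}{2+\beta\cV(y)+\beta\cV(y')},
$$
where $\beta>0$ and the contraction factor depend only on the constants above. Composing the kernels gives (\ref{mix2}).
\end{proof}

Let $R_\tau$ be the semigroup of (\ref{froz}) with $g=0$. Its generator $\cL$ is self-adjoint in $L^2(\nu)$; let $\cD$ be its domain. The semigroup $P^u_\tau$ of (\ref{froz}) satisfies
\begin{equation}\label{duh}
P^u_\tau\varphi=R_\tau\varphi+\int_0^\tau R_{\tau-r}\<G(u,\cdot),\nabla P^u_r\varphi\>\dif r.
\end{equation}
In $L^2(\nu)$ it is generated by $\cL_u:=\cL+\<G(u,\cdot),\nabla\>$ on $\cD$, a perturbation of $\cL$ with relative bound zero. As $\nabla m_u=2G(u,\cdot)m_u$, integration by parts gives $\mu^u(\cL_u\varphi)=0$ for $\varphi\in\cD$.

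\begin{theorem}\label{PP}
For $p\in\{2,4\}$, $u\in H$ and $\tau>0$,
\begin{equation}\label{semi}
\|P^u_\tau\varphi-\mu^u(\varphi)\|_{L^p(\nu)}+\tau^{7/8}\|\nabla P^u_\tau\varphi\|_{L^p(\nu;H^{3/4})}\leq Ce^{-c\tau}\|\varphi\|_{L^p(\nu)}.
\end{equation}
Consequently, $\Psi:=\int_0^\infty(P^u_\tau\varphi-\mu^u(\varphi))\dif\tau$ is, up to constants, the only solution in $\cD$ of $\cL_u\Psi=\mu^u(\varphi)-\varphi$, and
\begin{equation}\label{pois}
\|\Psi\|_{L^p(\nu)}+\|\nabla\Psi\|_{L^p(\nu;H^{3/4})}\leq C\|\varphi\|_{L^p(\nu)}.
\end{equation}
The same holds for Hilbert space valued $\varphi$, with the Hilbert--Schmidt norm on gradients.
\end{theorem}

\begin{proof}
The Cameron--Martin formula gives
$$
\|\nabla R_\tau\varphi(y)\|_s^2\leq\sup_{\lambda>0}\frac{2\lambda^{1+s}}{e^{2\lambda\tau}-1}\,R_\tau\varphi^2(y)\lesssim\tau^{-1-s}R_\tau\varphi^2(y).
$$
Use this in (\ref{duh}), first with $s=0$ and Gronwall's inequality, and then with $s=3/4$. This proves (\ref{semi}) on bounded time intervals for $\varphi\in C_b^1(H)$, and hence for all $\varphi$ by density.

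By (\ref{mix1}), $|P^u_{\tau_0}\varphi|\leq C\cV\|\varphi\|_{L^2(\nu)}$ for a large fixed $\tau_0$. Since $\cV\in L^4(\nu)$, integrating (\ref{mix2}) against $\mu^u(\dif y')$ gives the decay of the first term in (\ref{semi}). The decay of the second follows from the semigroup property. Integrating (\ref{semi}) in $\tau$ gives (\ref{pois}). Finally, bounded linear operators between $L^p$ spaces extend to Hilbert space valued functions by Gaussian randomization.
\end{proof}

\subsection{Moment estimates}

We identify functions on $D$ with their odd extensions to $\mT:=\mR/2\mZ$, equipped with normalized Lebesgue measure. The norm $\|\cdot\|_s$ extends to all mean zero functions on $\mT$ as the $L^2$ norm of $|\p|^s$. Put $(S_rb)(a):=b(a-r)$.

The \emph{free solution} is the solution of the slow equation with $f=0$. It equals $\bar w+O$, where $\bar w$ is the deterministic wave with data $(u_0,v_0)$ and $O$ is a continuous centered Gaussian field. We call $U$ \emph{admissible} if it solves $\p_t^2U=AU+b+\dot W$ with data $(u_0,v_0)$, for a progressively measurable $b$ with $\|b_t\|\leq5M$. By Girsanov's theorem and the Cauchy--Schwarz inequality, any bound $\prec$ or $\prec_a$ for a functional of the free solution holds uniformly for all admissible processes. We therefore prove such bounds for the free solution only.

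In the next two lemmas, $\phi(\xi,x)$ is a bounded Borel function on $D\times\mR$ which is smooth in $x$, with bounded derivatives. We write $\phi'=\p_x\phi$ and $\phi(u)=\phi(\cdot,u(\cdot))$.

\begin{lemma}\label{line}
For bounded deterministic functions $w,h$ on $D$ and $0<t\leq T$,
\begin{equation}\label{hor}
\<\phi'(w+O_t),h\>\prec_{1/2}t^{-1}\|\phi\|_\infty\|h\|_{L^4}.
\end{equation}
For admissible $U$, $a\in\mT$, deterministic $|\chi|\leq1$ and $0<s<t\leq2s\wedge T$,
\begin{equation}\label{cha}
\int_s^t\chi(r)\big(S_r\phi'(U_r)\big)(a)\dif r\prec_{1/2}\Big(\frac{t-s}s\Big)^{1/2}\|\phi\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\beta$ be a Brownian bridge on $[0,1]$, and let $\hat\beta_r=\beta_{1-r}$, which is again a bridge. For smooth $k$, comparing forward and backward Riemann sums gives
$$
\int_0^1\p_xk(r,\beta_r)\dif r=-\int_0^1k(r,\beta_r)\dif\beta_r-\int_0^1k(1-r,\hat\beta_r)\dif\hat\beta_r.
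$$
A bridge is a Brownian motion with drift $-\beta_r/(1-r)\prec_{1/2}(1-r)^{-1/2}$. With $\bar k(r):=\sup_x|k(r,x)|$, the Burkholder and H\"older inequalities yield
\begin{equation}\label{bridge}
\int_0^1\p_xk(r,\beta_r)\dif r\prec_{1/2}\|\bar k\|_{L^4}.
\end{equation}
By mollification in $r$, this remains true when $k$ is only Borel in $r$.

{\bf Step 2.} Consider a segment in $[t,T]\times\bar D$ that is either horizontal at time $t$ or has slope $\pm1$. Parametrize it, by space or by time respectively, over an interval $J$ of length $\ell\leq t$.

Each $h\in H_0^1(J)$ is the restriction to the segment of a solution $\varpi$ of the homogeneous wave equation with
$$
\|\p_r\varpi_r\|\lesssim\|h'\|_{L^2},\qquad\|\varpi_r\|\lesssim\|h\|_{L^2}\leq\ell\|h'\|_{L^2}.
$$
For a horizontal segment, take the data $(h,0)$ at time $t$. For a segment on the line $\xi=r-a$, take $\varpi_r(\xi)=k(r+\xi)-k(r-\xi)$. Here $k$ is $2$-periodic, $k(2r-a)=h(r)$ for $r\in J$, and $k=0$ elsewhere on $[a,a+2]$. The other slope follows by reflection.

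Let $\chi_0$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Then $\psi_r:=\chi_0(r/t)\varpi_r$ has zero initial data and equals $h$ on the segment. Moreover,
$$
\int_0^T\|(\p_r^2-A)\psi_r\|^2\dif r\lesssim t^{-1}\|h'\|_{L^2}^2.
$$
The left side is the squared Cameron--Martin norm of $\psi$ for the field $O$. The quantity $\|h'\|^2_{L^2}$ is that of $h$ for a Brownian bridge $\beta^J$ on $J$. By duality, the covariance of $O$ on the segment dominates that of $c\sqrt t\beta^J$. Hence the restriction of $O$ has the law of $c\sqrt t\beta^J$ plus an independent continuous Gaussian process. Conditioning on the latter and rescaling (\ref{bridge}), we obtain
\begin{equation}\label{seg}
\int_J\p_xk(r,O(r))\dif r\prec_{1/2}\Big(\frac\ell t\Big)^{1/2}\Big(\frac1\ell\int_J\bar k^4\Big)^{1/4}.
\end{equation}

For (\ref{hor}), sum (\ref{seg}) over $\lceil1/t\rceil$ equal cells of $D$. For (\ref{cha}), note that the line $r\mapsto a-r$, folded into $\bar D$, consists of at most $T+2$ segments. Apply (\ref{seg}) to each of them, with $s$ in place of $t$.
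\end{proof}

For $0\leq s<t$ and $h>0$ define
$$
\varrho_h(t):=h^{1/2}t^{-1/4}+(h/t)^{3/4},\qquad\varrho(s,t):=\varrho_{t-s}(t).
$$
We will use the elementary bounds
\begin{equation}\label{rho}
\varrho(s,t)\lesssim\Big(\frac{t-s}t\Big)^{1/2}\quad(t\leq T),\qquad\sum_{1\leq j\leq T/h}\varrho_h(jh)^2\lesssim1.
\end{equation}

\begin{lemma}\label{incr}
Let $U$ be admissible and $I_t:=\int_D\phi(\xi,U_t(\xi))\dif\xi$. For $0\leq s<t\leq T$,
\begin{equation}\label{inc1}
I_t-I_s\prec_{1/2}\|\phi\|_\infty\,\varrho(s,t).
\end{equation}
If $|\phi(\xi,x)-\phi(\xi,x')|\leq|x-x'|^\alpha$ and $t\leq2s$, then also
\begin{equation}\label{inc2}
I_t-I_s\prec\Big(\frac{t-s}t\Big)^{1/2}(t-s)^{\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the free solution and $h=t-s$. We may assume $t\leq2s$, since otherwise (\ref{inc1}) is trivial.

{\bf Step 1.} We claim that
\begin{equation}\label{lip}
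|I_t-I_s|_q\lesssim\sqrt q\int_s^t\big|\,\|\phi'(U_r)\|\,\big|_{2q}\dif r.
\end{equation}
The modes $O^n=\<O,e_n\>$ are independent. The variance of $O^n_r$ is comparable to $r(r\wedge n^{-1})^2$, and $\mE[O^n_r\dot O^n_r]=\sin^2(\pi nr)/(2\pi^2n^2)$. Hence $\dot O^n_r=c_n(r)O^n_r+\zeta^n_r$ with $|c_n(r)|\lesssim1/r$. The $\zeta^n_r$ are independent centered Gaussian variables, independent of $O_r$, with variances at most $T$.

Replace $U$ by its projection on the first $N$ modes. Then
$$
\dot I_r=\Big\<\phi'(U_r),\,\p_r\bar w_r+\sum_{n\leq N}c_n(r)O^n_re_n\Big\>+\sum_{n\leq N}\zeta^n_r\<\phi'(U_r),e_n\>.
$$
In the first term we use $\|O_r\|\prec_{1/2}r$. Given $O_r$, the second term is Gaussian with variance at most $T\|\phi'(U_r)\|^2$. Integrating and letting $N\to\infty$ proves (\ref{lip}).

{\bf Step 2.} Put $\alpha=0$ and $\|\phi\|_\infty=1$ in the case of (\ref{inc1}). Mollify $\phi$ in $x$ at scale $\delta$ with an even kernel. This gives
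$$
\phi=\phi_1+\phi_2',\qquad\|\phi_1'\|_\infty\lesssim\delta^{\alpha-1},\qquad\|\phi_2\|_\infty\lesssim\delta^{1+\alpha},
$$
since $\phi_2$ is the convolution of $\phi$ with a bounded odd kernel supported in $[-\delta,\delta]$. By (\ref{lip}) and (\ref{hor}), $I_t-I_s\prec h\delta^{\alpha-1}+\delta^{1+\alpha}/t$. The choice $\delta=\sqrt{ht}$ proves (\ref{inc2}).

Now let $\alpha=0$. By (\ref{seg}), each of the $\lceil1/t\rceil$ cells contributes $\prec_{1/2}\delta$ to $\int_D\phi_2'(U_t)$. By finite speed of propagation, the cells split into a bounded number of families within which the contributions are independent. So the centered sum is $\prec_{1/2}\delta t^{-1/2}$, and the same holds at time $s$. With $\delta=h^{1/2}t^{1/4}$ we get
$$
I_t-I_s-\mE(I_t-I_s)\prec_{1/2}h/\delta+\delta t^{-1/2}=2h^{1/2}t^{-1/4}.
$$

{\bf Step 3.} It remains to bound the mean. Let $d(\cdot)$ be the distance to $\mZ$. D'Alembert's formula gives
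\begin{equation}\label{var}
\varsigma_t(\xi):=\Var\,O_t(\xi)=\frac12\int_0^td(r)\wedge d(\xi)\,\dif r.
\end{equation}
Thus $\varsigma_t(\xi)\gtrsim t(t\wedge d(\xi))\gtrsim t^2d(\xi)$ and $\varsigma_t-\varsigma_s\lesssim\varsigma_th/t$. The total variation distance between the Gaussian laws of $U_t(\xi)$ and $U_s(\xi)$ is therefore at most a constant times
$$
\frac ht+\Big(\frac{|\bar w_t(\xi)-\bar w_s(\xi)|}{t\,d(\xi)^{1/2}}\Big)^{3/4}.
$$
Since $\|\bar w_t-\bar w_s\|\lesssim h$, H\"older's inequality in $\xi$ gives $|\mE(I_t-I_s)|\lesssim(h/t)^{3/4}$.
\end{proof}

Given an admissible $U$, we abbreviate $F_t=F(U_t,\cdot)$, $G_t=G(U_t,\cdot)$, $m_t=m_{U_t}$ and $\cL_t=\cL_{U_t}$. Fix a continuous $y$. Apply Lemma \ref{incr} to the Fourier coefficients of $F_t(y)$ and $G_t(y)$, and to the exponent in (\ref{gibbs}). Uniformly in $n$, this gives
\begin{equation}\label{coef}
\begin{aligned}
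|\<F_t(y)-F_s(y),e_n\>|&+|\<G_t(y)-G_s(y),e_n\>|\\
&+|m_t(y)-m_s(y)|\prec_{1/2}\Theta(y)\varrho(s,t).
\end{aligned}
\end{equation}
Hence, for $\gamma>1/2$ and $p<\infty$,
\begin{equation}\label{coef2}
\|F_t-F_s\|_{L^p(\nu;H^{-\gamma})}+\|G_t-G_s\|_{L^p(\nu;H^{-\gamma})}+\|m_t-m_s\|_{L^p(\nu)}\prec\varrho(s,t).
\end{equation}
Under (\ref{hol}), and for $t\leq2s$, we also have
\begin{equation}\label{coef3}
\|m_t-m_s\|_{L^2(\nu)}\prec\Big(\frac{t-s}t\Big)^{1/2}(t-s)^{\alpha/2}.
\end{equation}

\subsection{The conditional law of the fast process}

Let $U=U^\eps$, let $(\cU_t)$ be its filtration, and let $\pi_t$ be the conditional law of $Y^\eps_t$ given $\cU_t$. For every $p<\infty$,
\begin{equation}\label{apr}
\|\pi_t\|_{L^p(\nu)}\prec1,\qquad\eps\leq t\leq T.
\end{equation}
Indeed, use (\ref{rep}) with $\tau=t/\eps$ and remove the drifts $F$ and $\tilde B$ by Girsanov's theorem. Under the new measure, $Y^\eps_t$ is independent of $\cU_t$ and has the law of $\Gamma_{t/\eps}$. All positive and negative moments of the Girsanov density are bounded uniformly in $\eps$ and $t$. So (\ref{apr}) follows from Bayes' formula.

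The filtration $(\cU_t)$ is also generated by $\int_0^tF_r(Y^\eps_r)\dif r+W^1_t$. We use the filtering theorem of \cite{FKK}, whose proof is unchanged for cylindrical observation noise when the observation drift is bounded in $H$. It states that the innovation
$$
N_t:=W^1_t+\int_0^t\big[F_r(Y^\eps_r)-\pi_r(F_r)\big]\dif r
$$
is a cylindrical $(\cU_t)$-Wiener process, and that for cylindrical polynomials $\varphi$,
\begin{equation}\label{KS}
\dif\pi_t(\varphi)=\eps^{-1}\pi_t(\cL_t\varphi)\dif t+\<\Sigma_t\varphi,\dif N_t\>,\qquad\Sigma_t\varphi:=\pi_t\big(\varphi\,(F_t-\pi_t(F_t))\big).
\end{equation}
The operator $\Sigma_t:L^2(\nu)\to H$ has Hilbert--Schmidt norm at most $2M\|\pi_t\|_{L^2(\nu)}$. Cylindrical polynomials are a core for $\cL$. So by (\ref{apr}), equation (\ref{KS}) holds on $[s,T]$ for every $s\geq\eps$ and every $\cU_s$-measurable $\varphi\in\cD$.

\begin{lemma}\label{filt}
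For $\eps\leq t\leq T$ we have $\|\pi_t-m_t\|_{L^2(\nu)}\prec\varrho_\eps(t)$.
\end{lemma}

\begin{proof}
Let $K\geq1$, $s=t-K\eps\geq\eps$ and $\varphi_r=P^{U_s}_{(t-r)/\eps}\varphi$. The mild form of (\ref{KS}) is
\begin{align*}
(\pi_t-m_s)(\varphi)=(\pi_s-m_s)(\varphi_s)&+\frac1\eps\int_s^t\pi_r\big(\<G_r-G_s,\nabla\varphi_r\>\big)\dif r\\
&+\int_s^t\<\Sigma_r\varphi_r,\dif N_r\>.
\end{align*}
We bound the three terms as linear functionals of $\varphi\in L^2(\nu)$. By (\ref{semi}), the first has norm at most $Ce^{-cK}\|\pi_s-m_s\|_{L^2(\nu)}$. By (\ref{semi}), (\ref{coef2}) and (\ref{apr}), the second has norm at most
$$
\frac C\eps\int_s^t\Big(\frac{t-r}\eps\Big)^{-7/8}\|\pi_r\|_{L^4(\nu)}\|G_r-G_s\|_{L^4(\nu;H^{-3/4})}\dif r\prec\varrho_\eps(t).
$$
The third is an $L^2(\nu)$-valued stochastic integral, whose norm is $\prec\sqrt\eps$.

Let $a(t)$ be the $L^q(\Omega)$ norm of $\|\pi_t-m_t\|_{L^2(\nu)}$. Using (\ref{coef2}) for $m_t-m_s$, we find
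$$
a(t)\leq Ce^{-cK}a(t-K\eps)+C_{K,q}\,\varrho_\eps(t),\qquad t\geq(K+1)\eps.
$$
In this range $\varrho_\eps(t-K\eps)\leq(K+1)\varrho_\eps(t)$. Choose $K$ with $Ce^{-cK}(K+1)\leq1/2$. The claim holds on $[\eps,(K+1)\eps]$ by (\ref{apr}), and follows for all $t$ by induction.
\end{proof}

\section{Strong and weak convergence in the averaging principle}

\subsection{Smooth approximation}\label{appr}

Take $f_k,g_k\in C_b^\infty$, bounded by $\|f\|_\infty$ and $\|g\|_\infty$, which converge to $f,g$ almost everywhere. Mollification provides such sequences and preserves (\ref{hol}). Fix $\eps$.

When both drifts are removed, $(U_t(\xi),Y_t(\xi))$ has a density in $\mR^2$ for $t>0$ and $\xi\in D$. So does $(U_t(\xi),y(\xi))$ when $y$ is independent with law $\nu$. By dominated convergence, $F_k(U,Y)$, $G_k(U,Y)$ and $\bar F_k(U)$ converge to $F(U,Y)$, $G(U,Y)$ and $\bar F(U)$ in $L^2(\Omega\times[0,T];H)$. This has two consequences.

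\begin{itemize}
\item[(a)] The Girsanov densities converge in $L^1$. Hence the laws of the solutions of (\ref{sys}) and (\ref{ave}) converge in total variation.
\item[(b)] For every admissible $U$, $\int_0^T\|\bar F_k(U_t)-\bar F(U_t)\|\dif t\to0$ in every $L^q(\Omega)$.
\end{itemize}

\subsection{Stability of the averaged equation}

For $b\in L^1(0,T;H)$ put $\cZ[b]_t:=\int_0^tS_rb_r\dif r$. Suppose that $\p_t^2\psi=A\psi+b$ with zero data, and let $z=\cZ[b]$. Then $\p_t\psi_t+\p_\xi\psi_t=S_{-t}z_t$ on $\mT$. As $\p_t\psi$ is odd and $\p_\xi\psi$ is even,
\begin{equation}\label{iso}
\tn{(\psi_t,\p_t\psi_t)}_\sigma=\|z_t\|_{\sigma-1},\qquad\<h,\psi_t\>=\<S_th,\p^{-1}z_t\>\quad(h\in H).
\end{equation}
In terms of $z^n_t:=\int_0^te^{-\ii\pi nr}\<b_r,e_n\>\dif r$ we have $\|z_t\|_s^2=\sum_n(\pi n)^{2s}|z^n_t|^2$.

We denote by $[z]_s$ the $3$-variation of $z$ on $[0,T]$ in the norm $\|\cdot\|_s$. From now on we fix
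$$
\gamma=\frac{1+\eta}2,\qquad0<\eta\leq\frac1{100},\qquad1-\gamma\geq\sigma.
$$

\begin{proposition}\label{stab}
Assume {\bf (H)}. For $i=0,1$, let $b^i$ be progressively measurable with $\|b^i_t\|\leq2M$, and let $U^i$ solve
$$
\p_t^2U^i=AU^i+\bar F(U^i)+b^i+\dot W
$$
with data $(u_0,v_0)$ and the same $W$. Put $z^*=\cZ[b^1-b^0]$ and $z=z^*+\cZ[\bar F(U^1)-\bar F(U^0)]$. Then for $q\geq2$,
\begin{align}
\Big|\sup_{t\leq T}\|z_t-z^*_t\|_{-\gamma}\Big|_q&\leq C\|f\|_\infty\big|[z^*]_{-\gamma}\big|_{2q},\label{st1}\\
\Big|\sup_{t\leq T}\|z_t\|\Big|_q&\leq C\big|[z^*]_0\big|_{2q}.\label{st2}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $f,g$ are smooth, provided that we allow $\|b^i\|\leq4M$. Indeed, we can move $(\bar F-\bar F_k)(U^i)$ into $b^i$ and then use property (b) of Subsection \ref{appr}.

Now $\bar F$ is Lipschitz, with the strongly continuous G\^ateaux derivative
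\begin{equation}\label{DF}
D\bar F(u)\psi=\int\Big[\p_uF(u,y)\,\psi+2\big(F(u,y)-\bar F(u)\big)\<\p_u\hat G(u,y),\psi\>\Big]m_u(y)\nu(\dif y).
\end{equation}
Here $\p_uF$ and $\p_u\hat G$ are the pointwise derivatives, regarded as functions on $D$.

For $\lambda\in[0,1]$, let $U^\lambda$ be the solution with forcing $(1-\lambda)b^0+\lambda b^1$. It is admissible, and $\psi=\p_\lambda U^\lambda$ solves
$$
\p_t^2\psi=A\psi+D\bar F(U^\lambda)\psi+b^1-b^0
$$
with zero data. By integration in $\lambda$, it suffices to prove (\ref{st1}) and (\ref{st2}) for
$$
z=z^*+w,\qquad w:=\cZ[D\bar F(U)\psi],\qquad U:=U^\lambda.
$$
This $z$ is Lipschitz in time, so the quantities absorbed below are finite.

\vspace{1mm}
{\bf Step 1: bounds on the linearized drift.} By (\ref{hor}) and (\ref{DF}), we have $\<D\bar F(U_r)e_k,e_n\>\prec_{1/2}\|f\|_\infty/r$ uniformly in $k,n$. Taking the Hilbert--Schmidt norm gives
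\begin{equation}\label{K1}
K_1(r):=r\|D\bar F(U_r)\|_{H^\gamma\to H^{-\gamma}}\prec_{1/2}\|f\|_\infty.
\end{equation}
By (\ref{iso}),
$$
w^n_t=\int_0^t\<\dif L^n_r,\p^{-1}z_r\>,\qquad\dif L^n_r:=e^{-\ii\pi nr}S_rD\bar F(U_r)^*e_n\,\dif r.
$$
For $0<s<t\leq2s\wedge T$ and $\omega=(t-s)/s$, we claim that
\begin{equation}\label{Ln}
\|L^n_t-L^n_s\|_{-1/4}\prec_1\|f\|_\infty\,\omega^{3/4},\qquad\text{uniformly in }n.
\end{equation}

By (\ref{DF}), $D\bar F(U_r)^*e_n$ is the $\nu$-integral of two terms of the form $\theta_r\phi'(U_r)$. The scalar weights are $\theta_r=m_r(y)$ and $\theta_r=m_r(y)\<F_r(y)-\bar F(U_r),e_n\>$. After taking out a factor $\|f\|_\infty\Theta(y)$, we have $|\phi|,|\theta|\leq1$. By (\ref{coef}) we also have $\theta_t-\theta_s\prec_{1/2}\omega^{1/2}$.

Let $J_{s,t}=\int_s^te^{-\ii\pi nr}S_r\phi'(U_r)\dif r$. Each Fourier coefficient of $J_{s,t}$ is $\prec_{1/2}\omega$ by (\ref{hor}), and $\|J_{s,t}\|\prec_{1/2}\omega^{1/2}$ by (\ref{cha}). Use the first bound for frequencies up to $1/\omega$, and the second for the rest. This gives $\|J_{s,t}\|_{-1/4}\prec_{1/2}\omega^{3/4}$. Approximating $\theta$ by step functions on the dyadic partitions of $[s,t]$, we get
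$$
\Big\|\int_s^t\theta_r\dif J_{s,r}\Big\|_{-1/4}\prec_1\omega^{3/4}+\sum_{i\geq1}2^i(2^{-i}\omega)^{1/2+3/4}\lesssim\omega^{3/4}.
$$
This proves (\ref{Ln}).

Regard $L=(n^{-\gamma}L^n)_{n\geq1}$ as a path in $\ell^2(H^{-1/4}(\mT))$. Let $K^{(l)}$ be its $\frac{10}7$-variation on $[2^{-l}T,2^{1-l}T]$. By (\ref{Ln}), Kolmogorov's criterion and scaling, $K^{(l)}\prec_1\|f\|_\infty$. Hence
$$
K_2:=\sum_{l\geq1}l^{-2}K^{(l)}\prec_1\|f\|_\infty,
$$
and the $\frac{10}7$-variation of $L$ on $[4^{-j}T,T]$ is at most $4j^2K_2$.

\vspace{1mm}
{\bf Step 2: proof of (\ref{st1}).} Let $Z(t)$ be the $3$-variation of $z$ on $[0,t]$ in $\|\cdot\|_{-\gamma}$. Let $\Pi_j$ be the projection on the modes $2^j\leq|k|<2^{j+1}$. Fix an integer $j_0\geq0$. Call $j$ \emph{low} at time $r$ if $2^j\leq2^{j_0}(T/r)^{1/2}$, and \emph{high} otherwise. We split $\psi_r=\sum_j\Pi_j\psi_r$ accordingly in the definition of $w$.

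An index $j$ can be high only if $j>j_0$, and then it is high on a subinterval of $[4^{-j}T,T]$. We use the Young--Lo\`eve inequality \cite[Theorem 6.8]{FV}: if $\frac1p+\frac13>1$, the $p$-variation of $\int\<\dif L,x\>$ is at most $C\|L\|_{p\text{-var}}(\sup\|x\|+\|x\|_{3\text{-var}})$. We take $p=10/7$ and note that $\|\Pi_j\p^{-1}z\|_{1/4}\lesssim2^{j(\gamma-3/4)}\|z\|_{-\gamma}$. The $3$-variation of the high part of $w$ on $[0,t]$ is then at most
$$
CK_2\sum_{j>j_0}j^22^{j(\gamma-3/4)}Z(t)\lesssim K_22^{-j_0/8}Z(t).
$$

By (\ref{iso}), $\|\psi_r\|_{1-\gamma}\leq Z(r)$ and $\|\psi_r\|_{-\gamma}\leq rZ(r)$. Interpolation gives $\|\psi_r\|_{\gamma-4\eta}\leq r^{3\eta}Z(r)$. So the low part of $\psi_r$ has $H^\gamma$ norm at most $C2^{4\eta j_0}r^\eta Z(r)$. Together with (\ref{K1}), this bounds the $3$-variation of $w$ on $[0,t]$ by
\begin{equation}\label{buck}
CK_22^{-j_0/8}Z(t)+C2^{4\eta j_0}\int_0^tK_1(r)r^{\eta-1}Z(r)\dif r.
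\end{equation}

This holds pathwise for every $j_0$. Choose the least $j_0$ with $CK_22^{-j_0/8}\leq1/2$. Gronwall's inequality gives
$$
Z(T)\leq2[z^*]_{-\gamma}\exp\big(C(1+K_2)^{32\eta}\bar K_1\big),\qquad\bar K_1:=\int_0^TK_1(r)r^{\eta-1}\dif r.
$$
The exponent is $\prec_a1$ with $a=32\eta+1/2<1$, so the exponential has moments of all orders. Finally, (\ref{buck}) with $j_0=0$ gives $[w]_{-\gamma}\lesssim(K_2+\bar K_1)Z(T)$. H\"older's inequality now proves (\ref{st1}).

\vspace{1mm}
{\bf Step 3: almost orthogonality.} Fix a continuous $y$ and $\tau=2^{-l}T$, $l\geq1$. Divide $[\tau,2\tau]$ into $n=2^i$ equal intervals $I$, which we call intervals of level $i$. Put
$$
\Xi^k_I:=\int_IS_r\big(\p_uF(U_r,y)e_k\big)\dif r.
$$
Let $K_{i,k}$ be the norm of the map $(c_I)\mapsto\sum_Ic_I\Xi^k_I$ from $\ell^2$ to $L^2(\mT)$. We claim that
\begin{equation}\label{ao}
K_{i,k}\prec2^{-i/8},\qquad\text{uniformly in }k,y,\tau.
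\end{equation}

It suffices to consider the free solution. By (\ref{cha}), $\|\Xi^k_I\|_{L^4}\prec n^{-1/2}$. Suppose that $I'$ ends at time $s$, that $I$ comes later, and that $d\geq1$ intervals lie between them. Given the past up to $s$, the field $U_r$, $r\in I$, is a known function plus an independent copy of $O_{r-s}$. Here $r-s\geq d|I|$. Apply (\ref{hor}) conditionally, with $h$ the odd part of $S_{-r}\Xi^k_{I'}$. Combined with the Cauchy--Schwarz inequality, this gives
$$
\<\Xi^k_I,\Xi^k_{I'}\>\prec\min\big(n^{-1},n^{-1/2}d^{-1}\big).
$$
The bound $n^{-1}$ also holds for equal or adjacent intervals. Therefore
$$
K_{i,k}^4\leq\sum_{I,I'}\<\Xi^k_I,\Xi^k_{I'}\>^2\prec n^{-1/2},
$$
which is (\ref{ao}).

Let $\rho=11/20$ and
$$
\tilde K_i:=\sum_{i'\geq i}\Big(\sum_kk^{-2\rho}K_{i',k}^2\Big)^{1/2}\prec2^{-i/8}.
$$
Let $c$ be an $H^\rho$-valued step function of level $i$. The interval $[\tau,t]$ is a union of intervals of level $i$ and of at most one interval of each finer level. Expanding $c$ in the basis $(e_k)$ and applying the Cauchy--Schwarz inequality in $k$, we obtain
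\begin{equation}\label{step}
\sup_{t\in[\tau,2\tau]}\Big\|\int_\tau^tS_r\big(\p_uF(U_r,y)c_r\big)\dif r\Big\|\lesssim\tilde K_i\,2^{i/2}\sup_r\|c_r\|_\rho.
\end{equation}

\vspace{1mm}
{\bf Step 4: proof of (\ref{st2}).} Put $E=\sup_t\|z_t\|$ and $E_*=\sup_t\|z_t\|_{-1/20}$. By (\ref{iso}) and interpolation,
$$
\|\psi_t-\psi_s\|_\rho\lesssim|t-s|^{2/5}E_*,\qquad\psi_0=0.
$$
We show that $\sup_t\|w_t\|\leq KE_*$ for some $K\prec1$.

By (\ref{hor}), $\|\p_u\hat G(U_r,y)\|_{-\rho}\prec\Theta(y)/r$. Since $r^{-3/5}$ is integrable, the second term of (\ref{DF}) satisfies the required bound.

For the first term, fix $y$ and $\tau$. On $[\tau,2\tau]$ write $m_r(y)\psi_r=\sum_{i\geq0}c^{(i)}_r$, where the $c^{(i)}$ are the successive differences of the dyadic step approximations. By (\ref{coef}) and Kolmogorov's criterion,
$$
\sup_r\|c^{(i)}_r\|_\rho\leq K'\,2^{-2i/5}\tau^{2/5}E_*,\qquad K'\prec\Theta(y).
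$$
Apply (\ref{step}) to each $c^{(i)}$. The sum over $i$ converges because $\frac12-\frac18-\frac25<0$. Summing over $\tau=2^{-l}T$ and integrating in $y$ gives the required bound.

Thus, with $\vartheta=1/(20\gamma)$,
$$
E\leq[z^*]_0+KE_*\leq[z^*]_0+KE^{1-\vartheta}Z(T)^\vartheta.
$$
Hence $E\leq2[z^*]_0+CK^{1/\vartheta}Z(T)$, and (\ref{st2}) follows from Step 2.
\end{proof}

Taking $b^0=b^1=0$ gives pathwise uniqueness for (\ref{ave}). Weak existence follows from Girsanov's theorem. By the Yamada--Watanabe theorem for mild solutions \cite{On}, (\ref{ave}) has a unique strong solution.

\subsection{Proof of Theorem \ref{main1} (strong convergence)}

\begin{lemma}[Strong fluctuation estimate]\label{strf}
Under {\bf (H)},
$$
\big[\cZ[F(U^\eps,Y^\eps)-\bar F(U^\eps)]\big]_0\prec\sqrt\eps.
$$
\end{lemma}

\begin{proof}
By Subsection \ref{appr} and Fatou's lemma, we may take $f,g$ smooth. By Girsanov's theorem, we may remove the drift of the slow equation while keeping the functional to be estimated. Then $U=U^\eps$ is independent of $W^2$. Given the whole path $U$, the process $Y=Y^\eps$ is Markov. After the time change $\tau=t/\eps$ it is of the type considered in Lemma \ref{mix}. Its marginals $\pi_t$ satisfy Lemma \ref{filt}, applied to the system with zero slow drift.

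Write
$$
S_r\big(F_r(Y_r)-\bar F(U_r)\big)=S_r(\pi_r-m_r)(F_r)+\zeta_r,\qquad\zeta_r:=S_r\big(F_r(Y_r)-\pi_r(F_r)\big).
$$
The integral of the first term has total variation $\prec\eps+\int_\eps^T\varrho_\eps(r)\dif r\lesssim\sqrt\eps$.

For the second term, put
$$
C_t:=\mE\Big[\int_t^T\zeta_r\dif r\,\Big|\,U,\,(Y_s)_{s\leq t}\Big].
$$
By (\ref{mix2}), the total variation distance between the laws started from $y$ and $y'$ has $\tau$-integral at most $C(1+\|y\|^2+\|y'\|^2)$. Hence
$$
\|C_t\|\lesssim\eps\big(1+\|Y_t\|^2+\pi_t(\|\cdot\|^2)\big)\prec\eps.
$$
The process $\int_0^t\zeta_r\dif r+C_t$ is a martingale. Its increments over intervals of length at most $\eps$ are $\prec\eps$. The discrete Burkholder inequality gives $\|\int_s^t\zeta_r\dif r\|\prec\sqrt{\eps(t-s)}$ for $t-s\geq\eps$. The same bound is trivial for $t-s\leq\eps$. By Kolmogorov's criterion, the $1/3$-H\"older norm of $\int_0^\cdot\zeta_r\dif r$ is $\prec\sqrt\eps$, and so is its $3$-variation.
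\end{proof}

\begin{proof}[Proof of estimate (\ref{r1})]
Apply (\ref{st2}) with $U^0=\bar U$, $b^0=0$, $U^1=U^\eps$ and $b^1=F(U^\eps,Y^\eps)-\bar F(U^\eps)$. The claim follows from (\ref{iso}) and Lemma \ref{strf}.
\end{proof}

\subsection{Proof of Theorem \ref{main1} (weak convergence and entropy)}

The Wasserstein distance and the relative entropy are lower semicontinuous. By property (a) of Subsection \ref{appr}, we may therefore take $f,g$ smooth. We may also assume $\eps<T$. In terms of the innovation, $U=U^\eps$ solves
\begin{equation}\label{inno}
\p_t^2U=AU+\bar F(U)+b+\dot N,\qquad b_t:=(\pi_t-m_t)(F_t).
\end{equation}
Regard $\Phi_t:=S_tF_t$ as a function of $y$ with values in $\mathsf E:=H^{-\gamma}(\mT)$. Let $\Psi_t$ be the solution of $\cL_t\Psi_t=m_t(\Phi_t)-\Phi_t$ given by Theorem \ref{PP}. With $t_j=j\eps$, define
$$
\cA_t:=\sum_{j\geq1,\ t_{j+1}\leq t}(m_{t_{j+1}}-m_{t_j})(\Psi_{t_j}).
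$$

\begin{lemma}[Weak fluctuation estimate]\label{weaf}
We have
\begin{equation}\label{wf}
\big[\cZ[b]+\eps\cA\big]_{-\gamma}\prec\|f\|_\infty\,\eps,\qquad[\cA]_{-\gamma}\prec\|f\|_\infty\log(1/\eps).
\end{equation}
Under (\ref{hol}), $[\cA]_{-\gamma}\prec\|f\|_\infty$.
\end{lemma}

\begin{proof}
Every term below is linear in $\Phi$, so we omit the factor $\|f\|_\infty$.

{\bf Step 1.} Put $R_{s,t}:=\Phi_t-\Phi_s+(\cL_t-\cL_s)\Psi_s$. We have
$$
(\cL_t-\cL_s)\Psi_s=\<G_t-G_s,\nabla\Psi_s\>,\qquad\|(S_t-S_s)F_s(y)\|_{-\gamma}\lesssim(t-s)^{1/2}.
$$
So (\ref{coef2}) and (\ref{pois}) with $p=4$ give $\|R_{s,t}\|_{L^2(\nu;\mathsf E)}\prec\varrho(s,t)$. The function $\cL_t(\Psi_t-\Psi_s)+R_{s,t}$ is constant in $y$. By Theorem \ref{PP} with $p=2$,
\begin{equation}\label{dpsi}
\inf_{c\in\mathsf E}\|\Psi_t-\Psi_s-c\|_{L^2(\nu;\mathsf E)}\prec\varrho(s,t).
\end{equation}
The constant $c$ plays no role, because $\Psi_t-\Psi_s$ will only be integrated against measures of total mass zero.

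{\bf Step 2.} Let $d_r=\pi_r-m_r$ and $\varrho_j=\varrho_\eps(t_j)$, so that $\sum_j\varrho_j^2\lesssim1$ by (\ref{rho}). Let $j\geq1$ and $r\in[t_j,t_{j+1}]$. Since $d_r(1)=0$ and $m_r(\cL_r\Psi_{t_j})=0$,
$$
S_rb_r=d_r(\Phi_r)=d_r(R_{t_j,r})-\pi_r(\cL_r\Psi_{t_j}).
$$
Integrate in $r$ and use (\ref{KS}). The increment of $\cZ[b]+\eps\cA$ over $[t_j,t_{j+1}]$ is then
\begin{align*}
&\int_{t_j}^{t_{j+1}}d_r(R_{t_j,r})\dif r+\eps\,d_{t_{j+1}}(\Psi_{t_{j+1}}-\Psi_{t_j})\\
&\qquad-\eps\big[d_{t_{j+1}}(\Psi_{t_{j+1}})-d_{t_j}(\Psi_{t_j})\big]+\eps(\cM_{t_{j+1}}-\cM_{t_j}),
\end{align*}
where $\dif\cM_r=\<\Sigma_r\Psi_{t_j},\dif N_r\>$ on $[t_j,t_{j+1}]$.

By Step 1 and Lemma \ref{filt}, the first two terms are $\prec\eps\varrho_j^2$. Their total contribution is thus $\prec\eps$. The $3$-variation of the sequence $d_{t_j}(\Psi_{t_j})$ is at most twice its $\ell^2$ norm, which is $\prec1$. By (\ref{apr}), $\|\cM_t-\cM_s\|_{-\gamma}\prec(t-s)^{1/2}$, so the $3$-variation of $\cM$ is $\prec1$.

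It remains to account for $[0,\eps]$ and for times between grid points. Their contribution to the $3$-variation is at most
$$
C\Big(\sum_{j\geq0}\Big(\int_{t_j}^{t_{j+1}\wedge T}\|b_r\|\dif r\Big)^2\Big)^{1/2}\prec\eps.
$$
This proves the first bound in (\ref{wf}).

{\bf Step 3.} Let $\lfloor t\rfloor_h$ be the largest multiple of $h$ not exceeding $t$. Then
$$
\Psi_{t_j}=\Psi_0+\sum_{h=2^i\eps\leq T}\big(\Psi_{\lfloor t_j\rfloor_h}-\Psi_{\lfloor t_j\rfloor_{2h}}\big),
$$
and we split $\cA$ accordingly. For $t_j\in[lh,(l+1)h)$, the summand vanishes if $l$ is even and equals $\Psi_{lh}-\Psi_{(l-1)h}$ if $l$ is odd.

For $l\geq1$, let $V_{l,h}$ be the $3$-variation of $m$ in $L^2(\nu)$ on $[lh,(l+1)h\wedge T]$. By (\ref{coef2}) and Kolmogorov's criterion, $V_{l,h}\prec\varrho_h(lh)$. By (\ref{dpsi}) and (\ref{rho}), the part of $\cA$ at scale $h$ has $3$-variation
$$
\prec\sum_{1\leq l\leq T/h}\varrho_h(lh)^2\lesssim1.
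$$
The part coming from $\Psi_0$ has $3$-variation at most $C\sum_hV_{1,h}$. There are $O(\log(1/\eps))$ scales, which proves the second bound in (\ref{wf}).

Under (\ref{hol}), estimate (\ref{coef3}) gives $V_{l,h}\prec l^{-1/2}h^{\alpha/2}$. Scale $h$ then contributes $\prec h^{\alpha/2}\sum_{l\leq T/h}l^{-1}$. The sum of these bounds over all scales is bounded uniformly in $\eps$.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
Let $\bar X'$ solve (\ref{ave}) with $N$ in place of $W^1$. It has the same law as $\bar X$. Apply (\ref{st1}) to $\bar X'$ and to equation (\ref{inno}). Together with (\ref{iso}), this gives
$$
\Big|\sup_{t\leq T}\tn{X^\eps_t-\bar X'_t}_{1-\gamma}\Big|_q\lesssim\big|[\cZ[b]]_{-\gamma}\big|_{2q}.
$$
Now (\ref{r2}) and (\ref{r3}) follow from Lemma \ref{weaf}.

By (\ref{inno}), Girsanov's theorem and Lemma \ref{filt}, the relative entropy is at most
$$
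\frac12\,\mE\int_0^T\|b_t\|^2\dif t\lesssim\eps+\int_\eps^T\varrho_\eps(t)^2\dif t\lesssim\eps.
$$
This completes the proof of Theorem \ref{main1}.
\end{proof}

\section{Optimality of the rates}

If $X=(U,\p_tU)$ has zero initial data, drift $b$ and noise $W$, then
\begin{equation}\label{test}
\varphi_n(X_T)=\int_0^T\cos(\pi nr)\<b_r\dif r+\dif W_r,e_n\>.
\end{equation}
We write $\kappa(\xi):=\int\cos(y(\xi))\,\nu(\dif y)=e^{-\xi(1-\xi)/4}$.

\subsection{Proof of Theorem \ref{main2}(i)}

Write $f(x,r)=\lambda a(x)\sin r$ and $g(x,r)=c(x)$, where $a(x)+\ii c(x)=|x|^{\ii}$ and $\lambda\leq1$. The constants below do not depend on $\lambda$. We will show that the spatial averages of $a(U^\eps_t)$ and $c(U^\eps_t)$ wind around a circle of order $\log(1/\eps)$ times on $[\eps,T]$, and that each turn adds a fixed amount to $\cA$.

\vspace{1mm}
{\bf Step 1.} First replace $a$ and $c$ by mollifications. Put $\alpha_t=a(U^\eps_t)$ and $\zeta_t=c(U^\eps_t)$. Let $\ell$ be the continuous linear functional on $\mathsf E$ with $\ell(S_rh)=\cos(\pi r)\<h,e_1\>$ for $h\in H$. By (\ref{test}), (\ref{st1}) and Lemma \ref{weaf},
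$$
\mE\varphi_1(X^\eps_T)-\mE\varphi_1(\bar X_T)=-\eps\,\mE\ell(\cA_T)+O\big(\eps+\lambda^2\eps\log(1/\eps)\big).
$$

The frozen equation is now linear, and $m_{t_j}$ is the translate of $\nu$ by $M_j:=(-A)^{-1}\zeta_{t_j}$. Hence $(m_{t_{j+1}}-m_{t_j})(\ell\Psi_{t_j})$ equals
$$
\lambda\cos(\pi t_j)\int_0^\infty\big\<\alpha_{t_j}\kappa e_1,\ \sin\big(M_j+e^{\tau A}(M_{j+1}-M_j)\big)-\sin M_j\big\>\dif\tau.
$$
We linearize the sine. The error is $O(\|M_{j+1}-M_j\|^2)\prec\varrho_\eps(t_j)^2$, which is summable by (\ref{rho}). Define
\begin{align*}
B(\alpha,\zeta)\zeta'&:=\big\<\alpha,\ \kappa e_1\cos((-A)^{-1}\zeta)\,(-A)^{-2}\zeta'\big\>,\\
\cA^\eps&:=\sum_{j\geq1,\ t_{j+1}\leq T}\cos(\pi t_j)B(\alpha_{t_j},\zeta_{t_j})(\zeta_{t_{j+1}}-\zeta_{t_j}).
\end{align*}
We obtain
\begin{equation}\label{exp}
\mE\varphi_1(X^\eps_T)-\mE\varphi_1(\bar X_T)=-\lambda\eps\,\mE\cA^\eps+O\big(\eps+\lambda^2\eps\log(1/\eps)\big).
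\end{equation}
The constants do not depend on the mollification. By property (a) of Subsection \ref{appr} and bounded convergence, (\ref{exp}) also holds for the original $a$ and $c$. We use these from now on.

\vspace{1mm}
{\bf Step 2.} Let $\mathcal N$ be a standard normal variable. Define real functions $\bar\alpha,\bar\zeta$ of time by
$$
\bar\alpha_t+\ii\bar\zeta_t:=\mE|t\mathcal N/2|^{\ii}=C_0t^{\ii},\qquad C_0=\frac{2^{-\ii/2}}{\sqrt\pi}\,\Gamma\Big(\frac{1+\ii}2\Big)\neq0,
$$
where $\Gamma(\cdot)$ is Euler's function. Let $x_t=(\alpha_t,\zeta_t)$ and $\bar x_t=(\bar\alpha_t,\bar\zeta_t)$, regarded as paths in $H^{-1}\times H^{-1}$. For $s<t\leq2s$ and $\omega=(t-s)/s$, we claim that
\begin{equation}\label{circ}
\|x_t-\bar x_t\|_{-1}\prec t^{1/2},\qquad\|x_t-x_s\|_{-1}\prec\omega^{2/3}.
\end{equation}
It suffices to prove these bounds for each Fourier coefficient, and for the free solution $U=O$.

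By (\ref{var}), $O_t(\xi)$ has variance $t^2/4$ when $d(\xi)\geq t$. So each Fourier coefficient of $x_t-\bar x_t$ has mean of size at most $Ct$. It is a sum of $\lceil1/t\rceil$ terms bounded by $Ct$, with a bounded range of dependence. This gives the first bound.

For the second, cut off $a$ smoothly near zero. This gives $a_\delta$ with $|a_\delta'(x)|\lesssim(\delta+|x|)^{-1}$ and $|a-a_\delta|\leq1_{[-\delta,\delta]}$. Estimate (\ref{hor}) with $\phi(x)=\arctan(x/\delta)$ shows that $\int_D\delta(\delta^2+O_t^2)^{-1}\dif\xi\prec1/t$. Hence
$$
\|a'_\delta(O_t)\|\prec(\delta t)^{-1/2},\qquad\|(a-a_\delta)(O_t)\|_{L^1}\prec\delta/t.
$$
By (\ref{lip}), $\<\alpha_t-\alpha_s,e_n\>\prec(t-s)(\delta s)^{-1/2}+\delta/s$. The choice $\delta=s\omega^{2/3}$ gives the claim for $\alpha$. The same argument applies to $\zeta$.

\vspace{1mm}
{\bf Step 3.} Since $H^1(D)$ is an algebra, $B$ is Lipschitz from bounded subsets of $H^{-1}\times H^{-1}$ to the dual of $H^{-1}$. Consider a block $[\tau,2\tau\wedge T]$ with $\tau=2^i\eps$. By (\ref{circ}), the paths $x-\bar x$ and $B(x)-B(\bar x)$ are $\prec\tau^{1/2}$ on this block. Their increments are
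$$
\prec\omega^{2/3}\wedge\tau^{1/2}\leq\omega^{3/5}\tau^{1/20}.
$$
As $3/5>1/2$, Young's estimate for Riemann sums applies. Replacing $x$ by $\bar x$ on this block therefore changes $\cA^\eps$ by $\prec\tau^{1/20}$. These errors are summable over the blocks.

Since $|\dot{\bar x}_t|\lesssim1/t$, we may then replace the sum by an integral, and $\cos(\pi t)$ by $1$, at a bounded cost. Thus
$$
\mE\cA^\eps=\int_\eps^T\bar\alpha_t\,\vartheta(\bar\zeta_t)\dif\bar\zeta_t+O(1),\qquad\vartheta(r):=\big\<\kappa e_1\cos(r(-A)^{-1}1),(-A)^{-2}1\big\>.
$$
We have $0<(-A)^{-1}1\leq1/8$ and $(-A)^{-2}1>0$ on $D$. So $\vartheta>0$ on $[-1,1]$.

On $[\eps,T]$ the curve $(\bar\alpha_t,\bar\zeta_t)$ makes $\log(T/\eps)/(2\pi)$ turns around the circle of radius $|C_0|\leq1$. By Green's theorem, each full turn contributes the integral of $\vartheta(\bar\zeta)$ over the disc, which is positive. Therefore $\mE\cA^\eps=c_0\log(1/\eps)+O(1)$, with $c_0>0$ independent of $\lambda$. For small $\lambda$, the assertion follows from (\ref{exp}).\qed

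\subsection{Proof of Theorem \ref{main2}(ii) and (iii)}

Now $Y^\eps_t=\Gamma_{t/\eps}$ and $\bar F=\kappa$. By (\ref{test}),
$$
D_n^\eps:=\varphi_n(X^\eps_T)-\varphi_n(\bar X_T)=\int_0^T\cos(\pi nr)\<\cos\Gamma_{r/\eps}-\kappa,e_n\>\dif r.
$$
This variable does not depend on $W^1$. The variance of $\Gamma_\tau(\xi)$ increases exponentially fast to $\xi(1-\xi)/2$. Hence
$$
\lim_{\eps\to0}\eps^{-1}\mE D_1^\eps=\int_0^\infty\big\<e^{-\Var\,\Gamma_\tau/2}-\kappa,e_1\big\>\dif\tau>0.
$$

Let $C_\tau$ be the kernel of $e^{\tau A}(-2A)^{-1}$, and let $h=\kappa e_n$. The formula for the covariance of cosines of Gaussian variables shows that $\eps^{-1}\Var D_n^\eps$ converges to
$$
2\int_0^T\cos^2(\pi nr)\dif r\int_0^\infty\!\!\iint h(\xi)h(\xi')\big(\cosh C_\tau(\xi,\xi')-1\big)\dif\xi\,\dif\xi'\dif\tau.
$$
Each pointwise power of $C_\tau$ is a positive semidefinite kernel. The quadratic term of the $\cosh$ contributes half the squared Hilbert--Schmidt norm of the operator $C_\tau^{1/2}hC_\tau^{1/2}$, which is not zero. So the limit is positive.

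By (\ref{r1}), $|D_n^\eps|_4\leq C_n\sqrt\eps$. H\"older's inequality then gives, for small $\eps$,
$$
\mE|D_n^\eps|\geq|D_n^\eps|_2^3\,|D_n^\eps|_4^{-2}\geq c_n\sqrt\eps.
$$
This proves (ii).

If $W^1$ has covariance $Q$, then $\varphi_n(\bar X_T)$ is Gaussian with variance at most $T\beta_n$. The function $|\varphi_n-\mE\varphi_n(\bar X_T)|$ is $\pi n$-Lipschitz on $\cH^0$. Testing with it gives, for small $\eps$,
$$
\cW_{1,0}(X^\eps,\bar X)\geq\frac{c_n\sqrt\eps-2\sqrt{T\beta_n}}{\pi n}.
$$
Choose $\eps_n\downarrow0$ so small that this bound applies and $c_n/(2\pi n)\geq\eps_n^{1/n}$. Then choose $0<\beta_n\leq2^{-n}$ with $4\sqrt{T\beta_n}\leq c_n\sqrt{\eps_n}$. We obtain $\cW_{1,0}(X^{\eps_n},\bar X)\geq\eps_n^{1/2+1/n}$, which proves (iii).\qed

\end{document}
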